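\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bigO#1{\mathrm{O}(#1)}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cL{\mathcal L}
\def\cA{\mathcal A}

\title{Translation Operators of Optimal Complexity\\ for the Fast Multipole Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fast Multipole Method (FMM) relies on seven operators that form, translate
and evaluate expansions. For a kernel in $d$ dimensions that obeys an elliptic
constant-coefficient partial differential equation (PDE), Fernando, Lin and
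Kl\"ockner synthesize them from the PDE at a cost of $\bigO{p^d}$ for order
$p$. They leave convergence as $p\to\infty$ open when the PDE has lower-order
terms. We give a synthesis in which all seven operators cost $\bigO{p^{d-1}}$
arithmetic operations and exponentials. It applies to every
constant-coefficient PDE, elliptic or not. Shifts of multipole and local
expansions are exact, and the error is of order $2^{-p}$ however deep the tree
is. We show that the exponent $d-1$ is optimal for every elliptic fundamental
solution, and we bound the floating-point precision that the method needs. We
also accelerate the original Taylor operators without changing their output.
For Coulomb sums over $N$ evenly spread particles in three dimensions, this
gives an FMM with $\bigO{Np\log^2p}$ operations.
\end{abstract}

\section{Introduction}

The Fast Multipole Method (FMM) of Greengard and Rokhlin~\cite{GR87}
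approximates the potential
\[
  \phi(x)=\sum_{y\in\mathcal S}G(x-y)\,w(y)\qquad(x\in\mathcal T)
\]
for $N$ sources and targets in $\R^d$ in time proportional to $N$. It sorts the
particles into a tree of boxes. A multipole expansion is formed from sources
(P2M), moved to the parent box (M2M), and converted into a local expansion in a
distant box (M2L). The local expansion is moved to the children (L2L) and
evaluated at targets (L2P). Adaptive trees also form local expansions from
sources (P2L) and evaluate multipole expansions at targets (M2P). The factor in
front of $N$ depends on how these operators scale with the order $p$, which is
proportional to the number of correct digits.

For the Laplace equation in three dimensions, the translations are
convolutions, and the Fast Fourier Transform (FFT) applies them in
$\bigO{p^2\log p}$ operations~\cite{ED95,EB96}. Rokhlin~\cite{Rok93} found
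diagonal forms of the translations for the Helmholtz equation. Epton and
Dembart~\cite{ED95} developed a counterpart for the Laplace equation, and
Greengard and Rokhlin~\cite{GR97} diagonalized M2L with plane waves, at the
price of $\bigO{p^3}$ conversions in each box. Diagonal forms with a fixed set
of directions amplify rounding errors in small boxes, which can be countered by
longer floating-point words~\cite{EK14}. All of these constructions are derived
by hand for one equation. The kernel-independent FMM~\cite{YBZ04} covers many
equations, with an M2L cost of $\bigO{p^d\log p}$.

The closest earlier work, and our starting point, is that of Fernando, Lin and
Kl\"ockner~\cite{FLK}. They use a constant-coefficient PDE to compress
Cartesian Taylor expansions to $\bigO{p^{d-1}}$ terms. Their P2M, M2M, L2L and
L2P cost $\bigO{p^d}$. Their M2L costs $\bigO{p^{d-1}\log p}$ if the principal
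part of the PDE contains a pure derivative, and $\bigO{p^d\log p}$ otherwise.
Their P2L and M2P cost $\bigO{p^{d-1}\omega(p)}$, where $\omega(p)$ is the
amortized cost of one derivative of $G$; see~\cite{CK25} for later work on
computing such derivatives. If the PDE has lower-order terms, their M2M and L2L
commit an error, which they bound for fixed $p$ only. A recent algorithm for
the discrete Fourier transform~\cite{OAI26} slightly lowers the power of the
logarithm in FFT-based costs, but does not remove it.

In this paper, we remove the excess factors and the restriction on the PDE, and
we prove convergence of the whole hierarchy.
\begin{itemize}
\item For any constant-coefficient PDE and any kernel that solves it and obeys
  the usual analytic derivative bounds, all seven operators cost
  $\bigO{p^{d-1}}$. M2M and L2L are exact, and every interaction has error at
  most $2^{-p}$ times the local size of the kernel
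  (Theorem~\ref{thm:main}). The standard interaction lists suffice, even where
  the Taylor series of $G$ diverges.
\item For any fundamental solution of an elliptic operator, every linear
  expansion with error $2^{-p}$ has $\Omega(p^{d-1})$ coefficients
  (Theorem~\ref{thm:lower}).
\item The cost $\bigO{p^{d-1}}$ survives, on average over the tree, in
  floating-point arithmetic with $\bigO{p\log p+\log N}$ bits. With
  $\bigO{p+\log N}$ bits, M2M and L2L cost a factor $\log p$ more
  (Theorem~\ref{thm:precision}).
\item If the principal part contains a pure derivative, the four operators
  of~\cite{FLK} that cost $\bigO{p^d}$ can be applied, with identical output,
  in $\bigO{p^{d-1}\log^2p}$ arithmetic operations
  (Theorem~\ref{thm:taylor}). For homogeneous PDEs, $p$ particles can be
  processed at the price of one (Theorem~\ref{thm:batch}).
\end{itemize}
For evenly spread particles, the last result lowers the total cost of the
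three-dimensional Laplace FMM to $\bigO{Np\log^2p}$. The best earlier bound
known to us is $\bigO{Np^2}$~\cite{GR97,RT96}.

Reduction modulo the PDE is the idea of~\cite{FLK}, and diagonalizing
translations by exponentials is Rokhlin's. The main new ingredient is
Lemma~\ref{lem:runge}, which lets us combine the two for an arbitrary PDE. It
is a form of Malgrange's theorem~\cite{Mal56} on approximation by exponential
solutions in which the frequencies are controlled uniformly over all box sizes.
Other quantitative approximation theorems for constant-coefficient operators
on convex sets are given in~\cite{DK22}. Our results are asymptotic. We have
not optimized constants, and we report no numerical experiments.

\section{Preliminaries}

Let $d\ge2$, $n=d-1$ and $Q=[-1,1]^d$. Let
\[
  \cL=P(\partial),\qquad P(\xi)=\sum_{|q|\le c}a_q\xi^q\quad(a_q\in\C),
\]
have order $c\ge1$, and let $P_c$ be the homogeneous part of $P$ of degree $c$.
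The boxes at level $\ell$ are cubes of side $s_\ell=2^{-\ell}s_0$. A vector $z$
is an \emph{offset of scale $s=s_\ell$} if $z\in s\Z^d$ and
$2s\le|z|_\infty\le3s$. These $7^d-3^d$ vectors are the differences of centers
that occur in M2L. An offset determines its scale.

\begin{assumption}\label{ass}
There is a constant $B$ such that, for each offset $z$ in use, of scale $s$,
the kernel is a smooth solution of $\cL G=0$ near $z+\frac32sQ$, and
\[
  \|G\|_z:=\sup_{q\in\mathbb N_0^d}\ \sup_{x\in z+\frac32sQ}
  \frac{s^{|q|}\,|\partial^qG(x)|}{B^{|q|}\,|q|!}<\infty .
\]
\end{assumption}

The derivative estimate assumed in~\cite[Section~2]{FLK} gives this bound by
polarization, with $B=4e$. If $\cL$ is elliptic, the interior estimates for
analytic solutions show that every solution on $\R^d\setminus\{0\}$ qualifies,
with $\|G\|_z\le C\sup_{z+\frac74sQ}|G|$.

Constants may depend on $d$, $\cL$, $B$ and $s_0$, but not on $p$, the level or
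the particles. For the Helmholtz equation, we are therefore in the
low-frequency regime. An \emph{operation} is a complex arithmetic operation or
an evaluation of the exponential. Exponentials are needed only for formation
and evaluation, and not at all in Section~\ref{sec:taylor}. Tables that do not
depend on the particles are computed offline. We do not count the work of
building the tree or of selecting a table.

In Sections~\ref{sec:expansions}, \ref{sec:operators} and~\ref{sec:precision},
we use coordinates in which
\begin{equation}\label{eq:nonchar}
  P_c(e_j)\ne0\quad(j=1,\dots,d),\qquad P_c(e_d)=1 .
\end{equation}
This is no restriction. The substitution $x\mapsto Ax$ replaces $P_c(e_j)$ by
the value of $P_c$ at the $j$th row of $A$, and $P_c$ does not vanish on any
open subset of $\R^d$. So we can choose $A$ close enough to $\frac78I$ that
$AQ\subset Q$ and $\frac54Q\subset A(\frac32Q)$, and then divide $P$ by a
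constant. We keep the tree as it is and suppress $A$ in the notation. Only two
facts are needed: a displacement in $sQ$ remains in $sQ$, and for a constant
$B_1$,
\begin{equation}\label{eq:B1}
  |\partial^qG|\le\|G\|_z\,(B_1/s)^{|q|}\,|q|!\qquad\text{on }z+\tfrac54sQ .
\end{equation}

\section{Diagonal Forms of Multipole and Local Expansions}
\label{sec:expansions}

In this section, we represent a shift by $h$ as multiplication by
$e^{h\cdot\xi}$ modulo $P$. We then approximate the kernel by entire solutions
of the PDE and sample the result at $\bigO{p^{d-1}}$ frequencies.

\subsection{Multiplication Modulo the PDE}

Write $\xi=(\eta,\tau)$ with $\eta\in\C^n$. Every polynomial has a unique
remainder modulo $P$ of degree less than $c$ in $\tau$. It is a combination of
the monomials $\xi^\beta$ with
$\beta\in J:=\{\beta\in\mathbb N_0^d:\beta_d<c\}$. From now on, products are
reduced modulo $P$. For $t\ge1/s_0$, let $\cA_t$ be the space of series
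$F=\sum_{\beta\in J}F_\beta\xi^\beta$ with
\[
  \|F\|_t:=\sum_{\beta\in J}|F_\beta|\,t^{|\beta|}<\infty .
\]
A functional $\gamma$ on $\cA_t$ has norm
$\|\gamma\|_t^*=\sup_{\beta\in J}|\gamma(\xi^\beta)|\,t^{-|\beta|}$. Put
$\Lambda=\max\bigl(1,\sum_{q\ne ce_d}|a_q|s_0^{c-|q|}\bigr)$.

\begin{lemma}\label{lem:algebra}
Let $t\ge1/s_0$.
\begin{enumerate}
\item $\|\xi_jF\|_t\le\Lambda t\|F\|_t$ and
  $\|FF'\|_t\le\Lambda^c\|F\|_t\|F'\|_t$.
\item The elements $E_h=\sum_{k\ge0}(h\cdot\xi)^k/k!$ satisfy
  $E_hE_{h'}=E_{h+h'}$ and $\|E_hF\|_t\le e^{\Lambda t|h|_1}\|F\|_t$.
\item Let $v$ be an entire solution of $\cL v=0$, and define
  $\gamma(\xi^\beta)=\partial^\beta v(0)$ for $\beta\in J$. If
  $\|\gamma\|_t^*<\infty$, then $v(h)=\gamma(E_h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying a basis monomial by $\xi_j$ gives a basis monomial unless $\tau^c$
arises. In that case $\tau^c$ is replaced by $-\sum_{q\ne ce_d}a_q\xi^q$, whose
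norm is at most $\Lambda t^c$. Hence multiplication by $\eta_j$ has norm $t$,
and multiplication by $\tau$ has norm at most $\Lambda t$. This proves the
first two claims. For the third, the PDE gives $\partial^qv(0)=\gamma(\xi^q)$
for all $q$. So $v$ and the entire function $h\mapsto\gamma(E_h)$ have the same
Taylor series.
\end{proof}

\subsection{Approximation by Entire Solutions}

Rescaling a box of side $s\le s_0$ to unit size turns $P$ into
$P^s(\xi)=s^cP(\xi/s)$. These polynomials share the principal part $P_c$, and
their coefficients are bounded uniformly in $s$. The next proof uses
Ehrenpreis's cutoff functions (see~\cite[Section~1.4]{Hor}) and, as
in~\cite{Hah96}, a shifted frequency lattice that avoids the zeros of the
symbol.

\begin{lemma}\label{lem:runge}
There is a constant $C_0\ge2$ with the following property. Let $0<s\le s_0$ and
$p\ge1$. Let $u$ solve $P^s(\partial)u=0$ near $\frac54Q$, with
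$|\partial^qu|\le B_1^{|q|}|q|!$ on $\frac54Q$ for all $q$. Then there is an
entire solution $v$ of $P^s(\partial)v=0$ such that
\[
  |u-v|\le2^{-p-1}\ \text{ on }Q,\qquad
  |\partial^qv(0)|\le(C_0p)^{|q|+C_0}\ \text{ for all }q .
\]
\end{lemma}

\begin{proof}
Let $\nu=p+\nu_0$, where the integer $\nu_0$ is a large constant. The constants
$C$ and $C_1$ below do not depend on $\nu_0$.

\emph{Step 1: localization.} Convolve the indicator function of
$[-\frac98,\frac98]$ with $\nu+c$ copies of a fixed smooth bump of integral
one, scaled to have support in $|x|<1/(8(\nu+c))$. The result $\chi$ equals $1$
on $[-1,1]$, is supported in $(-\frac54,\frac54)$, and satisfies
$|\chi^{(r)}|\le(C\nu)^r$ for $r\le\nu+c$. Put
$\tilde u(x)=u(x)\prod_j\chi(x_j)$.

Expand $P^s(\partial)\tilde u$ by the Leibniz rule. The terms in which no
derivative falls on a cutoff sum to zero. Assign each other term to an index
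$j$ for which $\chi(x_j)$ is differentiated. This gives
$P^s(\partial)\tilde u=\sum_{j=1}^df_j$, where $f_j$ is supported in
$\frac54Q$ and
\begin{equation}\label{eq:fj}
  f_j=0\ \text{ for }|x_j|\le1,\qquad
  |\partial^qf_j|\le(C_1\nu)^{|q|+c}\ \text{ for }|q|\le\nu .
\end{equation}
Here $C_1\ge1$, and we used $|q|!\le(\nu+c)^{|q|}$ for $|q|\le\nu+c$.

\emph{Step 2: division by the symbol.} Write
$\langle k\rangle=\max(1,|k|_\infty)$. For $k\in\Z^d$, the polynomial
$\theta\mapsto P^s(i(k+\theta e_d))$ has degree $c$ and a leading coefficient
of modulus one. The real $\theta$ within $\epsilon\langle k\rangle^{-d-1}$ of
one of its roots form a set of measure at most
$2c\epsilon\langle k\rangle^{-d-1}$. For a small constant $\epsilon$, these
measures sum to less than one. Hence there is $\theta\in[0,1]$ such that, with
$n_0=c(d+1)$,
\[
  |P^s(ik)|\ge C^{-1}\langle k\rangle^{-n_0}
  \qquad(k\in\Gamma:=\Z^d+\theta e_d).
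\]
The functions $e^{ik\cdot x}$, $k\in\Gamma$, form an orthogonal basis on
$(-\pi,\pi)^d$. Let $\hat f_j(k)$ be the coefficients of $f_j$ in this basis,
and let $g_j(k)=\hat f_j(k)/P^s(ik)$. Then
\begin{equation}\label{eq:useries}
  u(x)=\tilde u(x)=\sum_{j=1}^d\sum_{k\in\Gamma}g_j(k)e^{ik\cdot x}
  \qquad(x\in Q).
\end{equation}
Integration by parts and~\eqref{eq:fj} give
$|g_j(k)|\le C(C_1\nu)^{r+c}\langle k\rangle^{n_0-r}$ for $0\le r\le\nu$. Put
$R=4C_1\nu$. Taking first $r=\nu$ and then $r=n_0+c+d+1$, we find for large
$\nu_0$ that
\begin{equation}\label{eq:gj}
  \sum_{|k|_\infty>R}|g_j(k)|\le C\nu^C4^{-\nu}\le\frac{2^{-p-1}}d,
  \qquad
  \sum_{k\in\Gamma}\langle k\rangle^c|g_j(k)|\le C\nu^C .
\end{equation}

\emph{Step 3: continuation out of a slab.} Fix $j$, and let $k^*$ and $x^*$
denote the components of $k$ and $x$ other than the $j$th. For fixed $k^*$, put
$\varphi_{j,k^*}(x_j)=\sum_{k_j}g_j(k)e^{ik_jx_j}$. Applying the ordinary
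differential operator $P^s(ik^*,\partial_j)$ to this function gives
\[
  (2\pi)^{-n}\int f_j(x)e^{-ik^*\cdot x^*}\,dx^*,
\]
which vanishes for $|x_j|\le1$. Therefore $\varphi_{j,k^*}$ agrees on $[-1,1]$
with an entire solution $\psi_{j,k^*}$ of $P^s(ik^*,\partial_j)\psi=0$. This
equation has leading coefficient $P_c(e_j)\ne0$. If $|k^*|_\infty\le R$, its
coefficient of $\partial_j^{c-r}$ is $\bigO{R^r}$. Induction on $r$ then gives
\begin{equation}\label{eq:psi}
  |\psi_{j,k^*}^{(r)}(0)|\le(CR)^r\max_{r'<c}|\varphi_{j,k^*}^{(r')}(0)|
  \le(CR)^r\sum_{k_j}\langle k\rangle^c|g_j(k)|\qquad(r\ge0).
\end{equation}
Define
\[
  v(x)=\sum_{j=1}^d\ \sum_{|k^*|_\infty\le R}e^{ik^*\cdot x^*}\psi_{j,k^*}(x_j).
\]
This is a finite sum of entire solutions. On $Q$, it differs
from~\eqref{eq:useries} only by terms with $|k|_\infty>R$, so the first bound
in~\eqref{eq:gj} gives $|u-v|\le2^{-p-1}$. The bound on $\partial^qv(0)$
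follows from~\eqref{eq:psi} and the second bound in~\eqref{eq:gj}.
\end{proof}

\subsection{Sampling on the Characteristic Variety}

Let $m$ be a power of two, let $\rho>0$, and set
\[
  Z=\{\eta\in\C^n:\eta_1^m=\dots=\eta_n^m=\rho^m\},\qquad
  V=\operatorname{span}\{\xi^\beta:\beta\in J,\ \beta_1,\dots,\beta_n<m\}.
\]
For $t\ge\rho$, let $\pi:\cA_t\to V$ be the projection that repeatedly replaces
$\eta_j^m$ by $\rho^m$. It does not increase the norm of any monomial, and it
fixes those of degree less than $m$. Hence
\begin{equation}\label{eq:alias}
  \|\pi F\|_t\le\|F\|_t,\qquad\|F-\pi F\|_t\le2^{1-m}\|F\|_{2t}.
\end{equation}
Write $F=\sum_{r<c}F_r(\eta)\tau^r$. The projection $\pi$ preserves the $cm^n$
values $F_r(\eta)$ with $\eta\in Z$, and these values determine an element of
$V$. They are related to its coefficients by a diagonal scaling and $c$ FFTs.

We store elements of $V$ by these values. We store a functional $\lambda$ on
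$V$ by the weights in
$\lambda(F)=\sum_{\eta\in Z}\sum_{r<c}\lambda_r(\eta)F_r(\eta)$, and we use the
same formula on $\cA_t$, so that $\lambda=\lambda\circ\pi$.

\begin{lemma}\label{lem:cost}
In this storage format, each of the following can be computed in $\bigO{m^n}$
operations: the product $\pi(FF')$, the number $\lambda(F)$, the functional
$F'\mapsto\lambda(FF')$, and the element $\pi E_h$.
\end{lemma}

\begin{proof}
At each node $\eta\in Z$, a product is computed in the $c$-dimensional algebra
$\C[\tau]/(P(\eta,\tau))$. This gives the first three claims. The value of
$E_h$ at $\eta$ is the polynomial of degree less than $c$ that interpolates
$\tau\mapsto e^{h\cdot(\eta,\tau)}$ at the roots of $P(\eta,\cdot)$, counted
with multiplicity. The roots are tabulated offline, so this takes at most $c$
exponentials and $\bigO1$ arithmetic operations.
\end{proof}

The kernel enters the method only through the following tables. Put
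$\kappa=\Lambda dC_0$.

\begin{prop}\label{prop:table}
There is a constant $C_2$ with the following property. Let $z$ be an offset of
scale $s$, let $t=C_0p/s$, and let $m\ge C_2p$ and $0<\rho\le t$. Then there is
a functional $T_z$ on $V$ with $\|T_z\|_t^*\le(C_0p)^{C_0}\|G\|_z$ and
\[
  |G(z+h)-T_z(E_h)|\le2^{-p}\|G\|_z\qquad(h\in sQ).
\]
\end{prop}

\begin{proof}
We may assume that $\|G\|_z=1$. By~\eqref{eq:B1}, Lemma~\ref{lem:runge} applies
to $u(x)=G(z+sx)$. Scaling back and using Lemma~\ref{lem:algebra}, we obtain a
functional $\gamma$ with $\|\gamma\|_t^*\le(C_0p)^{C_0}$ and
$|G(z+h)-\gamma(E_h)|\le2^{-p-1}$ on $sQ$. Let $T_z=\gamma\circ\pi$.
By~\eqref{eq:alias} and Lemma~\ref{lem:algebra},
\[
  |\gamma(E_h)-T_z(E_h)|\le(C_0p)^{C_0}\,2^{1-m}e^{2\kappa p}\qquad(h\in sQ).
\]
This is at most $2^{-p-1}$ if $C_2$ is large enough.
\end{proof}

The proposition places no lower bound on $\rho$. A single set of nodes can thus
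serve every level of the tree.

\begin{remark}[Offline cost]
The tables above are explicit in terms of Fourier integrals, and we do not
analyze the cost of computing them. For more widely separated boxes, there is a
simpler choice. Suppose that $G$ is analytic on $z+sQ$ and that
$|\partial^qG(z)|\le M|q|!\,R^{-|q|}$, with $2e\Lambda ds\le R\le s_0$. Let
$\gamma(\xi^\beta)=\partial^\beta G(z)$ for $\beta\in J$ with $|\beta|\le p+1$,
and let $\gamma(\xi^\beta)=0$ for the other $\beta\in J$. Then
$\|\gamma\|_t^*\le M$. The Taylor terms of $G(z+h)$ and $\gamma(E_h)$ agree up
to degree $p+1$. In degree $k>p+1$, they differ by at most
\[
  M\,\|(h\cdot\xi)^k\|_{k/R}/k!\le M(e\Lambda|h|_1/R)^k\le2^{-k}M .
\]
So the proof of Proposition~\ref{prop:table} goes through, with $M$ in place of
$\|G\|_z$. This table needs only $\bigO{p^{d-1}}$ derivatives and $c$ FFTs, as
in~\cite{FLK}. If $P$ is homogeneous, $\gamma(E_h)$ is a Taylor polynomial of
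$G$. In that case the same choice, with order $\bigO p$, works without extra
separation whenever the Taylor series converges geometrically on $z+sQ$.
\end{remark}

\section{Translations in Diagonal Form}

In this section, we define the operators and bound their cost and error, first
in exact and then in floating-point arithmetic. We close with the lower bound.

\subsection{Formation, Translation and Evaluation}
\label{sec:operators}

Let $m$ be the least power of two with $m\ge C_2p$, and let $\rho=p/s_0$ at all
levels. A multipole expansion is an element $\mu\in V$. A local expansion is a
functional $\lambda$ on $V$. Let $o$ be the center of the box, and let $o'$ be
the new center in a translation. The operators are
\begin{align*}
  \text{P2M:}&\quad\mu=w(y)\,\pi E_{o-y},&
  \text{L2P:}&\quad\lambda(E_{x-o}),\\
  \text{M2M:}&\quad\mu'=\pi(E_{o'-o}\,\mu),&
  \text{L2L:}&\quad\lambda'(F)=\lambda(E_{o'-o}F),\\
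  \text{M2L:}&\quad\lambda(F)=T_{o'-o}(\mu F),&&\\
  \text{P2L:}&\quad\lambda(F)=w(y)\,T_z(E_{o-y-z}F),&
  \text{M2P:}&\quad T_z(E_{x-o-z}\,\mu).
\end{align*}
Contributions to the same expansion are added.

It remains to specify $z$ in P2L and M2P. Let $v=o-y$ or $v=x-o$, respectively.
These operators are used when $|v|_\infty$ is at least $\frac32$ times the side
of the box. Choose the scale $s$ with $\frac32s\le|v|_\infty<3s$, which is at
least the side of the box. Let $z$ be a nearest point of $s\Z^d$ to $v$, with
ties broken away from zero. Then $z$ is an offset of scale $s$ and
$v-z\in\frac12sQ$. Thus P2L and M2P reuse the M2L tables, and they evaluate no
derivatives of $G$.

\begin{theorem}\label{thm:main}
Let $\cL$ be any constant-coefficient operator of order $c\ge1$ in $d\ge2$
variables, and let $G$ satisfy Assumption~\ref{ass}.
\begin{enumerate}
\item Expansions have $\bigO{p^{d-1}}$ coefficients, and each of the seven
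  operators costs $\bigO{p^{d-1}}$ operations. M2M, M2L and L2L use only
  additions and multiplications.
\item M2M and L2L are exact: M2M returns the expansion that P2M would form at
  the new center, and L2L does not change the values returned by L2P.
\item Whenever the FMM carries a source $y$ to a target $x$ through a table
  $T_z$, the computed contribution differs from $G(x-y)w(y)$ by at most
  $2^{-p}\|G\|_z|w(y)|$, regardless of the number of translations.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:cost}, since the $2^d$ multipliers
$\pi E_{o'-o}$ of each level can be tabulated. The second follows from
$E_hE_{h'}=E_{h+h'}$, because evaluation at a node respects products.

For the third, let $s$ be the scale of $z$. By the second claim, a chain
through M2L returns $w(y)\,T_z(E_{o-y}E_{x-o'})$. Here $z=o'-o$, and $o$ and
$o'$ are the centers of boxes of side $s$ that contain $y$ and $x$. This value
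is $w(y)\,T_z(E_{x-y-z})$. Chains through P2L and M2P return the same
expression. In each case, $x-y-z$ is a sum of two vectors in $\frac12sQ$. Since
$\rho\le C_0p/s$, Proposition~\ref{prop:table} applies with $h=x-y-z$.
\end{proof}

\begin{remark}
If a matrix kernel solves a square system whose determinant is not zero, then
the determinant annihilates each entry. The theorem therefore covers the
kernels of Stokes flow and elasticity. If $G$ satisfies no PDE, we may add a
dummy variable and take $\cL=\partial_{d+1}$. All seven operators then cost
$\bigO{p^d}$, where~\cite{FLK} has up to $\bigO{p^{d+1}}$.
\end{remark}

\subsection{Numerical Stability}
\label{sec:precision}

With the same nodes at every level, the weights of $T_z$ can grow exponentially
in $p\ell$. This is the low-frequency breakdown of diagonal forms. We control it
by changing the nodes once every $K$ levels. We use the standard model of
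floating-point arithmetic with unbounded exponents, and we assume that the
offline tables are accurate to working precision.

\begin{theorem}\label{thm:precision}
Let $K\ge1$ be an integer, and let all leaves of the tree lie at one level
$L\le2^p$, so that P2L and M2P do not occur. Empty boxes may be omitted. The
far field can be computed with mantissas of $\bigO{Kp+\log N}$ bits so that its
error at a target $x$ is at most
\[
  2^{1-p}\sum_y\|G\|_{z(x,y)}|w(y)|,
\]
where $z(x,y)$ is the offset through which $y$ reaches $x$. P2M, M2L and L2P
cost $\bigO{p^{d-1}}$. On average over the tree, M2M and L2L cost
$\bigO{p^{d-1}(1+K^{-1}\log p)}$.
\end{theorem}

\begin{proof}
\emph{The algorithm.} Cut the levels into blocks, starting a new block at each
level in one residue class modulo $K$. Choose the class that contains the
fewest boxes other than the root. At level $\ell$, use $\rho_\ell=p/S$, where
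$S$ is the largest side in the block, and call the resulting projection
$\pi_\ell$. Between levels $\ell+1$ and $\ell$, use
\[
  \mu'=\pi_\ell(E_h\mu),\qquad\lambda'(F)=\lambda(E_h\,\pi_{\ell+1}F).
\]
Within a block, these are the operators of Theorem~\ref{thm:main}. Between
blocks, they also require an inverse FFT and an FFT to change the nodes, or the
transposes of these maps. That happens for at most a fraction $1/K$ of the
boxes, which gives the stated costs as long as $m=\bigO p$.

\emph{One step.} Put $t_\ell=C_0p/s_\ell$, and abbreviate $\|\cdot\|_{t_\ell}$
to $\|\cdot\|_\ell$. We have $t_{\ell+1}=2t_\ell$,
$\rho_\ell\le\rho_{\ell+1}\le t_\ell$ and $t_\ell\le C_02^K\rho_\ell$. For
$h\in s_\ell Q$, Lemma~\ref{lem:algebra} and~\eqref{eq:alias} give
\[
  \|\mu'-E_h\mu\|_\ell\le2^{1-m}e^{2\kappa p}\|\mu\|_{\ell+1},\qquad
  \|\lambda'-\lambda(E_h\,\cdot)\|_{\ell+1}^*
  \le2^{1-m}e^{\kappa p}\|\lambda\|_\ell^* .
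\]
We treat a source as a child box with center $y$ and expansion $w(y)\cdot1$,
and a target dually.

Next consider rounding. On $V$, the norms $\|\cdot\|_\ell$ and
$\|\cdot\|_{\ell+1}$ agree with $\max_{\eta,r}\rho_\ell^r|F_r(\eta)|$, taken
over the nodes of level $\ell$, up to factors $2^{\bigO{Km}}$. In these units,
all multipliers and scalings are bounded by $2^{\bigO{Km}}$, and so is
$T_z/\|G\|_z$. Each step consists of a bounded number of pointwise operations
and FFTs, and a sum of $\bigO N$ terms. It therefore loses $\bigO{Km+\log N}$
bits relative to the sum of the norms of its inputs, weighted by $\|G\|_z$ in
the case of M2L.

Close roots in Lemma~\ref{lem:cost} do no harm. The roots have modulus at most
$\Lambda\rho_\ell$. We can move them by at most $\epsilon'\rho_\ell$ so that
they are $\epsilon'\rho_\ell/c$ apart. By the Hermite--Genocchi formula, this
changes the interpolant by $2^{\bigO p}\epsilon'$ in the above units.
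Lagrange's formula then loses $\bigO{p+\log(1/\epsilon')}$ bits, and it
suffices to have $\log(1/\epsilon')=\bigO{Km}$.

Hence, for any constant $C_3$, we can take $m=\bigO p$ and $\bigO{Kp+\log N}$
bits so that truncation and rounding together give each step a relative error
of at most $\epsilon=2^{-C_3p}$.

\emph{Accumulation.} Let $b$ be a box at level $\ell$, with center $o_b$ and
computed expansion $\tilde\mu_b$. Let $e_b$ be the error made in forming
$\tilde\mu_b$ from the computed expansions of the children, so that
$\|e_b\|_\ell\le\epsilon\sum_{b'}\|\tilde\mu_{b'}\|_{\ell+1}$, summed over the
children. Unrolling the recursion gives
\[
  \tilde\mu_b=\mu_b+\sum_{b'\subseteq b}E_{o_b-o_{b'}}e_{b'},\qquad
  \mu_b:=\sum_{y\in b}w(y)E_{o_b-y}.
\]
Put $W_b=\sum_{y\in b}|w(y)|$ and
$S_b=W_b+\sum_{b'\subseteq b}\|e_{b'}\|_{\ell(b')}$. All shifts above lie in
$s_\ell Q$, and the norms increase with the level. Thus
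\[
  \|\tilde\mu_b\|_\ell\le e^{\kappa p}S_b,\qquad
  \|\tilde\mu_b-\mu_b\|_\ell\le e^{\kappa p}(S_b-W_b).
\]
The first bound, applied to the children, gives
$S_b\le(1+\epsilon e^{\kappa p})\sum_{b'}S_{b'}$. Consequently
\[
  \|\tilde\mu_b-\mu_b\|_\ell\le\delta e^{\kappa p}W_b,\qquad
  \delta:=(1+\epsilon e^{\kappa p})^{L+1}-1 .
\]
For large $C_3$ we have $\epsilon\le\delta\le1$. By Lemma~\ref{lem:algebra} and
Proposition~\ref{prop:table}, the functional that M2L computes from
$\tilde\mu_b$ has norm at most $C^p\|G\|_zW_b$, and it is within
$C^p\delta\|G\|_zW_b$ of $T_z(\mu_b\,\cdot)$. Here $C$ does not depend on
$C_3$.

In the downward pass, follow the ancestors of $x$, and let $W$ be the sum of
the norms of the M2L outputs that they receive. A functional created at level
$\ell$ is subsequently shifted by a total displacement in $s_\ell Q$, and the
dual norms decrease with the level. So the same recursion holds with $W$ in
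place of $W_b$, and the pass adds an error of at most $\delta e^{\kappa p}W$.

Altogether, the result is within $C^p\delta\sum_y\|G\|_z|w(y)|$ of
$\sum_yw(y)T_z(E_{x-y-z})$, for a larger $C$. Since $L\le2^p$, we have
$C^p\delta\le2^{-p}$ for large $C_3$. Proposition~\ref{prop:table} completes
the proof.
\end{proof}

Taking $K$ of order $\log p$ preserves the cost $\bigO{p^{d-1}}$ on average. If
the tree has $\bigO{N/\log p}$ boxes, then $K=1$ already gives a far-field cost
of $\bigO{Np^{d-1}}$.

\subsection{A Lower Bound}

For the Laplace kernel, the count $p^{d-1}$ is familiar from spherical
harmonics. We show that it is necessary for every elliptic equation. For recent
work on the related Kolmogorov widths of local solution spaces,
see~\cite{HMP26}.

We use the two-constants theorem~\cite[Section~4.5]{Kli91} in the following
form. Let $\Omega\subset\C^d$ be a bounded domain that contains a real
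$d$-dimensional cube $Y$ and a compact set $\Sigma$. Then there is
$\theta\in(0,1)$ such that
$\sup_\Sigma|f|\le(\sup_Y|f|)^\theta(\sup_\Omega|f|)^{1-\theta}$ for every
bounded holomorphic $f$ on $\Omega$.

\begin{theorem}\label{thm:lower}
Let $G$ be a fundamental solution of an elliptic operator $\cL$, and let $X$
and $Y$ be disjoint closed cubes. There is a constant $C=C(G,X,Y)$ such that, if
$p\ge C$ and
\[
  \Bigl|G(x-y)-\sum_{i=1}^r\phi_i(x)\psi_i(y)\Bigr|\le2^{-p}
  \qquad(x\in X,\ y\in Y)
\]
for some functions $\phi_i$ and $\psi_i$, then $r\ge p^{d-1}/C$.
\end{theorem}

\begin{proof}
After a translation, $X=[0,s]^d$. Let $k=\lfloor r^{1/n}\rfloor+1$, and put
$x_j=(sj/k,0)$ for $j\in\{0,\dots,k-1\}^n$. Since $k^n>r$, there are numbers
$\alpha_j$ with $\sum_j|\alpha_j|=1$ and $\sum_j\alpha_j\phi_i(x_j)=0$ for all
$i$. Then $f(y)=\sum_j\alpha_jG(x_j-y)$ satisfies $|f|\le2^{-p}$ on $Y$.

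Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $X$, and let $\Sigma$ be the
support of $\nabla\chi$. The set $\R^d\setminus X$ is connected, and $G$ is
real-analytic away from the origin. So $f$ extends holomorphically, with a
bound independent of $k$ and $\alpha$, to a fixed domain containing
$Y\cup\Sigma$. Hence $|f|\le C2^{-\theta p}$ on $\Sigma$.

For $l\in\{0,\dots,k-1\}^n$, choose a root $\tau_l$ of $P(2\pi il/s,\cdot)$.
Ellipticity gives $P_c(e_d)\ne0$, so $|\tau_l|\le Ck$. The function
$v_l(x)=\exp(x\cdot(2\pi il/s,\tau_l))$ solves the PDE. Therefore
$\cL(\chi v_l)$ is supported in $\Sigma$ and bounded by $Ce^{Ck}$. From
$\chi v_l=G*\cL(\chi v_l)$ we get
\[
  \Bigl|\sum_j\alpha_je^{2\pi i\,l\cdot j/k}\Bigr|
  =\Bigl|\int_\Sigma f(y)\,\cL(\chi v_l)(y)\,dy\Bigr|
  \le Ce^{Ck}2^{-\theta p}.
\]
Inverting the discrete Fourier transform bounds each $|\alpha_j|$ by the same
quantity. Thus $1\le Ck^ne^{Ck}2^{-\theta p}$, which forces $k\ge p/C$ for
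large $p$. Finally, $r\ge(k-1)^n$.
\end{proof}

An expansion with $r$ coefficients that is linear in the source strengths gives
such an approximation. Theorem~\ref{thm:main} is therefore optimal in storage,
and it is optimal in cost among operators that read or write a whole expansion.

\section{Faster Translations on Compressed Taylor Expansions}
\label{sec:taylor}

We now keep the expansions of~\cite{FLK} and change only the way in which the
operators are applied. Here $p$ is the Taylor order, and we count arithmetic
operations only. We assume the pure-derivative property of~\cite{FLK}, which
holds for all elliptic operators. After renumbering the variables and scaling
$P$, it reads $a_{ce_d}=1$.

Use the degree-lexicographic order in which $\xi_d$ varies slowest. The stored
indices of~\cite{FLK} are then the $\beta\in J$ with $|\beta|\le p$. Their
compression matrix $M^T$ sends a polynomial of degree at most $p$ to its
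remainder modulo $P$. Let $\mu_k$ be the part of degree $k$ of a stored
multipole expansion $\mu$, and let $H=h\cdot\xi$, where $h$ is the shift. In
our notation, their M2M is
\begin{equation}\label{eq:flk}
  \mu\longmapsto\sum_{k+j\le p}\mu_kH^j/j!\pmod P .
\end{equation}
P2M is the case $\mu=w(y)$ and $h=o-y$. After the local coefficients are
multiplied by $\beta!$, L2L and L2P are the transposes of these maps. By the
transposition principle~\cite[Chapter~13]{BCS97}, a linear algorithm for a map
gives one for its transpose at the same cost, up to the number of inputs and
outputs. It therefore suffices to treat M2M and P2M.

\subsection{PDEs with Lower-Order Terms}

\begin{theorem}\label{thm:taylor}
The operators P2M, M2M, L2L and L2P of~\cite{FLK} can be applied in
$\bigO{p^{d-1}\log^2p}$ arithmetic operations.
\end{theorem}

\begin{proof}
Call a remainder a $\sigma$-band if the degrees in $\eta$ of its monomials lie
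in an interval of length $\bigO\sigma$ inside $[0,\bigO p]$. Index the monomial
$\eta^\alpha$ by $(|\alpha|,\alpha_2,\dots,\alpha_n)$. A product of two
$\sigma$-bands then consists of $c^2$ convolutions of arrays of size
$\bigO{\sigma p^{d-2}}$, followed by a reduction modulo $P$ in linear time. By
the FFT, it costs $\bigO{\sigma p^{d-2}\log p}$.

Put $\mu_k=0$ for $k<0$. For $\sigma$ a power of two, define the remainders
\[
  U(k_0,j_0,\sigma)=\sum_{\substack{k,j\ge0\\k+j<\sigma}}
  \frac{\mu_{k_0+k}H^j}{(j_0+j)!},\qquad
  W(j_0,\sigma)=\sum_{0\le j<\sigma}\frac{H^j}{(j_0+j)!}.
\]
Reduction neither lowers the degree in $\eta$ nor raises the total degree. So
the degrees in $\eta$ that occur in $U$ lie in $(k_0-c,k_0+\sigma)$, and $U$,
$W$ and $H^\sigma$ are $\sigma$-bands. Splitting a triangle into a square and
two smaller triangles gives
\begin{align*}
  U(k_0,j_0,2\sigma)&=W(j_0,\sigma)\sum_{0\le k<\sigma}\mu_{k_0+k}
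   +U(k_0+\sigma,j_0,\sigma)+H^\sigma U(k_0,j_0+\sigma,\sigma),\\
  W(j_0,2\sigma)&=W(j_0,\sigma)+H^\sigma W(j_0+\sigma,\sigma).
\end{align*}
Compute the powers $H^\sigma$ by repeated squaring, and let each recursive call
return both $U$ and $W$. A call of size $2\sigma$ then makes two calls of size
$\sigma$ and three products of bands. Each depth of the recursion costs
$\bigO{p^{d-1}\log p}$ in total. The sum~\eqref{eq:flk} is
$U(p+1-\sigma,0,\sigma)$, where $\sigma$ is the least power of two exceeding
$p$. The algorithm is linear in $\mu$.
\end{proof}

\begin{remark}
This also removes the exponentials from Theorem~\ref{thm:main}, at the price of
a factor $\log^2p$ in formation and evaluation. For $h\in sQ$, replacing $E_h$
by $\sum_{j\le Cp}H^j/j!$ changes it by at most $2^{-Cp}e^{2\kappa p}$ in the
norm with $t=C_0p/s$, which is negligible for large $C$. The values of this
polynomial at the nodes follow from Theorem~\ref{thm:taylor} and $c$ FFTs.
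\end{remark}

\subsection{Homogeneous PDEs}

Theorem~\ref{thm:lower} bounds the size of an expansion, but it does not
prevent particles from sharing the work of forming one. Fast polynomial
arithmetic is used for this purpose in two dimensions
in~\cite{Ger88,RT96}. For a homogeneous PDE, we can use it along each ray of
the characteristic cone.

\begin{theorem}\label{thm:batch}
If $P$ is homogeneous, M2M and L2L of~\cite{FLK} cost $\bigO{p^{d-1}\log p}$.
Forming one multipole expansion from $p$ sources, or evaluating one local
expansion at $p$ targets, costs $\bigO{p^{d-1}\log^2p}$ in total.
\end{theorem}

\begin{proof}
Reduction modulo $P$ now preserves degrees. Hence~\eqref{eq:flk} is one product
with the tabulated remainder of $\sum_{j\le p}H^j/j!$, followed by truncation
to degree $p$.

For P2M, we need the remainders of $\sum_yw(y)H_y^k$ for $k\le p$, where
$H_y=(o-y)\cdot\xi$. Each is homogeneous, so we may set $\eta_1=1$. It then has
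degree at most $p$ in each of the other $d-2$ components of $\eta$. FFTs
recover all of these remainders, at total cost $\bigO{p^{d-1}\log p}$, from
their values at $\bigO{p^{d-2}}$ tuples of roots of unity.

At one such tuple, the $H_y$ lie in the $c$-dimensional commutative algebra
$\C[\tau]/(P(\eta,\tau))$. The required values are the first $p+1$ coefficients
of the power series
\[
  \sum_y\frac{w(y)}{1-H_y\zeta}
\]
in $\zeta$. Adding the $p$ fractions along a binary tree costs
$\bigO{p\log^2p}$. Expanding the sum by Newton iteration costs
$\bigO{p\log p}$. The denominator has constant term $1$, so no division in the
algebra is needed. The algorithm is linear in $w$, and L2P follows by
transposition.
\end{proof}

\begin{corollary}
Let $d\ge3$ and let $P$ be homogeneous. Suppose that the tree has $\bigO{N/p}$
boxes, and that its leaves lie at one level and hold $\bigO p$ particles each.
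Then the FMM of~\cite{FLK} can be run, with identical output, in
$\bigO{Np^{d-2}\log^2p}$ arithmetic operations and $\bigO{Np}$ kernel
evaluations.
\end{corollary}

\begin{proof}
Each box costs $\bigO{p^{d-1}\log^2p}$, by Theorem~\ref{thm:batch} and the
$\bigO{p^{d-1}\log p}$ M2L of~\cite[Section~4.1]{FLK}. The near field has
$\bigO{Np}$ pairs.
\end{proof}

\subsection{Summary}

Table~\ref{tab} compares the operation counts.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}\toprule
 & P2L / M2P & P2M / L2P & M2M / L2L & M2L\\\midrule
Compressed Taylor~\cite{FLK} & $p^{d-1}\omega(p)$ & $p^d$ & $p^d$ & $p^{d-1}\log p$\\
Theorem~\ref{thm:taylor} & $p^{d-1}\omega(p)$ & $p^{d-1}\log^2p$ & $p^{d-1}\log^2p$ & $p^{d-1}\log p$\\
Theorem~\ref{thm:batch} & $p^{d-1}\omega(p)$ & $p^{d-2}\log^2p$ & $p^{d-1}\log p$ & $p^{d-1}\log p$\\
Theorem~\ref{thm:main} & $p^{d-1}$ & $p^{d-1}$ & $p^{d-1}$ & $p^{d-1}$\\\bottomrule
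\end{tabular}
\caption{Cost per particle or per translation. The first three rows assume a
pure derivative in the principal part, and they compute the same quantities.
The third also assumes a homogeneous PDE and batches of $p$ particles. The last
holds for every PDE, and counts exponentials as operations in its first two
columns.}
\label{tab}
\end{table}

\section{Conclusion}

We have shown that a constant-coefficient PDE suffices to synthesize an FMM
whose operators all run in time proportional to the smallest possible size of
an expansion, and whose error decays geometrically in $p$ through the whole
hierarchy.

Several questions remain. We do not know whether M2M and L2L can be done in
$\bigO{p^{d-1}}$ operations on words of $\bigO p$ bits in trees of unlimited
depth; Theorem~\ref{thm:precision} pays a logarithm in one measure or the
other. Our convergence theorem concerns the new expansions, and it does not
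decide whether the original scheme of~\cite{FLK} converges for PDEs with
lower-order terms. We have not analyzed rounding in Section~\ref{sec:taylor}.
Finally, it would be useful to extend the batched operators to inhomogeneous
symbols and to strongly nonuniform particle distributions.

\end{document}
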